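\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exceptional couplings of the Anderson model]{Spectral Averaging, Avoided Crossings, and the Exceptional Couplings of the Anderson Model}
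\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a typical potential in the Anderson model on $\bbZ^d$ and vary the strength of the disorder. In every dimension, the couplings at which the operator has no eigenvalues at all form a dense $G_\delta$. This set has infinite Hausdorff measure in every interval for the gauge $(\log(1/r))^{-d}$. The exponent is sharp: at large disorder, the couplings at which localization fails have measure zero for the gauge $(\log(1/r))^{-a}$ whenever $a>d$. We also show that, almost surely, all eigenvalues are simple at all couplings simultaneously. The lower bound is based on spectral averaging along eigenvalue curves and needs no localization estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Conclusions drawn from spectral averaging hold for almost every value of a parameter, and they leave the remaining values unexamined. For the Anderson model one obtains pure point spectrum with probability one at each fixed large disorder. By Fubini's theorem, a typical potential is then localized at Lebesgue almost every large coupling. It is natural to ask whether it is localized at all of them and, if not, how large the exceptional set is. Changing the disorder strength is a noncompact perturbation which moves the whole spectrum, so the theory of rank-one perturbations does not answer these questions.

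Our point of departure is the work of Gesztesy and Makarov \cite{GM04}, who combined spectral averaging with Hausdorff measures on the energy axis. We use Hausdorff measures on the coupling axis instead and establish the following facts.

\smallskip

\noindent $\bullet$ A typical potential has no eigenvalues at a generic coupling, in any dimension.\\
$\bullet$ At large disorder, the couplings at which localization fails form a set of logarithmic Hausdorff dimension exactly $d$, of infinite measure at the critical exponent.\\
$\bullet$ Eigenvalues never cross as the coupling varies, even where they are dense.

\medskip

Let $\Delta$ be the adjacency operator in $\ell^2(\bbZ^d)$, $d\in\bbN$, so that $\|\Delta\|=2d$.

\begin{hypothesis}\label{h1}
Let $\Omega=[-1,1]^{\bbZ^d}$ carry the product topology and a product measure $\bbP$ whose factors have a common bounded density $\rho$. Set
\begin{equation}
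H_{s,\omega}=s\Delta+V_\omega,\qquad (V_\omega\psi)(x)=\omega_x\psi(x),\qquad s>0,\ \omega\in\Omega.
\end{equation}
\end{hypothesis}

Up to a constant factor this is $\Delta+\lambda V_\omega$ with disorder strength $\lambda=1/s$, and all statements about sets of couplings hold equally in the variable $\lambda$. For $a>0$ and $S\subset\bbR$ put
\begin{equation}
h_a(r)=\big(\log(1/r)\big)^{-a},\qquad \cH_a(S)=\lim_{\delta\downarrow0}\,\inf\sum_i h_a(|U_i|),
\end{equation}
where $|\cdot|$ is Lebesgue measure and the infimum runs over countable covers of $S$ by open intervals $U_i$ of length less than $\delta$. We study the sets
\begin{align}
\cC_\omega&=\{s>0\,|\,H_{s,\omega}\text{ has no eigenvalues}\},\\
\cN_\omega&=\{s>0\,|\,\text{the spectrum of $H_{s,\omega}$ is not pure point}\}\supseteq\cC_\omega.
\end{align}

\begin{theorem}\label{t1}
Assume Hypothesis \ref{h1}. Then the following hold for $\bbP$-a.e.\ $\omega$.\\
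$(i)$ $\cC_\omega$ is a dense $G_\delta$ subset of $(0,\infty)$.\\
$(ii)$ $\cH_d(\cC_\omega\cap J)=\infty$ for every interval $J\subset(0,\infty)$ of positive length.\\
$(iii)$ For every $s>0$, all eigenvalues of $H_{s,\omega}$ are simple.
\end{theorem}

The matching upper bound holds wherever fractional moments of the Green's function decay. We write $|x|$ for the maximum norm on $\bbZ^d$, $H^\Lambda_{s,\omega}$ for the restriction of $H_{s,\omega}$ to $\ell^2(\Lambda)$, and $G^\Lambda(x,y;z)$ for the kernel of $(H^\Lambda_{s,\omega}-z)^{-1}$.

\begin{hypothesis}\label{h2}
In addition to Hypothesis \ref{h1}, let $J\subset(0,\infty)$ be a compact interval and $I$ a bounded open interval. Suppose that, for some $C<\infty$ and $\gamma\in(0,1]$,
\begin{equation}\label{AM}
\bbE\,|G^\Lambda(x,y;E)|^{1/2}\le Ce^{-\gamma|x-y|}
\end{equation}
for all $(s,E)\in J\times I$, all finite $\Lambda\subset\bbZ^d$, and all $x,y\in\Lambda$.
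\end{hypothesis}

\begin{theorem}\label{t2}
Assume Hypothesis \ref{h2}. Then the following hold for $\bbP$-a.e.\ $\omega$.\\
$(i)$ The set of $s\in J$ for which $H_{s,\omega}$ has some continuous spectrum in $I$ has $\cH_a$-measure zero for every $a>d$.\\
$(ii)$ For every $s\in J$, the spectral measure of $H_{s,\omega}$ on $I$ is carried by a set of Hausdorff dimension zero.
\end{theorem}

By the theorem of Aizenman and Molchanov \cite{AM93} (see also \cite[Ch.~6]{AW15}), there is an $s_0=s_0(d,\rho)>0$ such that \eqref{AM} holds for all $s\le s_0$ and all $E\in\bbR$. Since $h_a\ge h_d$ near zero for $a\le d$, the two theorems combine as follows.

\begin{corollary}\label{c1}
Assume Hypothesis \ref{h1}. For $\bbP$-a.e.\ $\omega$ and every interval $J\subset(0,s_0)$ of positive length,
\begin{equation}
\cH_a(\cC_\omega\cap J)=\cH_a(\cN_\omega\cap J)=\begin{cases}\infty,&0<a\le d,\\ 0,&a>d.\end{cases}
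\end{equation}
For $s\in\cC_\omega\cap(0,s_0)$ the spectrum of $H_{s,\omega}$ is purely singular continuous.
\end{corollary}

\begin{remark}
In particular, $\cN_\omega\cap(0,s_0)$ has Hausdorff dimension zero. Localization therefore holds at almost every $s<s_0$ with respect to any measure that is $\kappa$-continuous in the sense of \cite[Sect.~4]{GM04} for some $\kappa>0$, even if the measure depends on $\omega$.
\end{remark}

\begin{remark}
Absence of absolutely continuous spectrum is a $G_\delta$ condition on $s$ \cite{Si95}. By Theorem \ref{t1}, almost sure localization at each fixed $s$ thus forces purely singular continuous spectrum for a typical $\omega$ and generic $s\in(0,\infty)$. This applies for $d=1$ by \cite{KS80}. For $d=2$ and uniform $\rho$, the required localization is the main result of the preprint \cite{OA26}.
\end{remark}

Here is the heuristic reason for the exponent $d$. Follow an eigenvalue whose eigenvector lives near the origin. Among the eigenvalues with eigenvectors at distance at most $R$, a number of order $R^d$ move at a different speed and run into it. Each such crossing is avoided, and the eigenvector we follow is lost on an interval of couplings of length about $e^{-CR}$. These intervals have a total $h_a$-weight of order $R^{d-a}$.

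The obstacle to a proof is that there are no eigenvalue branches to follow, as Theorem \ref{t1}\,$(i)$ itself shows. We work with Lipschitz extensions of fragments of branches and compare two potentials that differ only at the origin. Averaging over the potential at the origin then shows that many crossings occur at points where the distant curve is a true eigenvalue.

We turn to earlier work. The history of spectral averaging is reviewed in \cite{GM04}, its use in localization is explained by Simon and Wolff \cite{SW86}, and a recent version for noncompact perturbations is due to Liaw, Saksman, and Treil \cite{LST26}. The closest predecessors of Theorem \ref{t1}\,$(i)$ are the theorems of Gordon \cite{Go94} and of del Rio, Makarov, and Simon \cite{DMS94}: a generic rank-one perturbation destroys dense point spectrum. Gordon \cite{Go97} treated perturbations of finite rank. For rank-one perturbations of localized operators, del Rio, Jitomirskaya, Last, and Simon \cite{DJLS96} obtained zero-dimensionality results of the kind found in Theorem \ref{t2}. In all of these papers the essential spectrum stays fixed. Other genericity theorems vary the entire potential, with a conclusion that depends on the topology (Simon \cite{Si95}, Avila and Damanik \cite{AD26}). They give no information on a prescribed line of potentials.

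Simplicity of the eigenvalues at a fixed coupling is due to Simon \cite{Si94}, and our Corollary \ref{c2}\,$(i)$ is known from \cite{Si94} and from Jak\v si\'c and Last \cite{JL00}. Counting resonances with distant sites is the mechanism of Aizenman and Warzel \cite{AW13}. Hybridization of localized eigenvectors along a local perturbation was studied by De Roeck, Elgart, and Fraas \cite{DEF24}. In Lemma \ref{l3.3} we borrow the change of variables from potential to eigenfunction of Kunz and Souillard \cite{KS80}. Section \ref{s5} uses the multiscale geometry of von Dreifus and Klein \cite{DK89}.

Section \ref{s2} shows that eigenfunctions rarely decay faster than exponentially. Section \ref{s3} constructs the eigenvalue curves and proves Theorem \ref{t1}\,$(iii)$. Section \ref{s4} contains the main argument and completes the proof of Theorem \ref{t1}. Theorem \ref{t2} is proved in Section \ref{s5}.

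\section{Preliminaries on spectral averaging and on eigenfunction ratios}\label{s2}

Hypothesis \ref{h1} is in force from now on. We fix a compact interval $J\subset(0,\infty)$ of positive length and take $s\in J$. The letter $C$ denotes nonrandom constants that may depend on $d$, $\rho$, and $J$. Eigenvectors are nonzero, square summable, and taken to be real. We put $\Lambda_r(x)=\{y\in\bbZ^d\,|\,|y-x|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. All measures are completed, so that projections of Borel sets are measurable.

Let $y\in\Lambda\subseteq\bbZ^d$ and let $\mu_y$ be the spectral measure of $H^\Lambda_{s,\omega}$ and $\delta_y$. The rank-one averaging formula (\cite{SW86}, \cite[Lemma 1.1]{GM04}) states that $\int_\bbR d\omega_y\,\mu_y(S)=|S|$ for Borel sets $S$. If $S=S(\omega)$ is jointly measurable and does not depend on $\omega_y$, it follows that
\begin{equation}\label{SA}
\bbE\,\mu_y(S)\le\|\rho\|_\infty\,\bbE\,|S|.
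\end{equation}
For $x\in\Lambda\setminus\{y\}$ define
\begin{equation}\label{f}
f_{x,y}(z)=-s\sum_{y'\in\Lambda,\ y'\sim y}G^{\Lambda\setminus\{y\}}(x,y';z),
\end{equation}
where $y'\sim y$ denotes nearest neighbors. This function does not depend on $\omega_y$.

\begin{lemma}\label{l2.1}
Let $\chi$ be an eigenvector of $H^\Lambda_{s,\omega}$ with eigenvalue $E$ and $\chi(y)\ne0$. If $E$ is not an eigenvalue of $H'=H^{\Lambda\setminus\{y\}}_{s,\omega}$, then $f_{x,y}(E+i0)=\chi(x)/\chi(y)$.
\end{lemma}

\begin{proof}
The restriction $\chi'$ of $\chi$ satisfies $(H'-E)\chi'=-s\chi(y)\sum_{y'\in\Lambda,\,y'\sim y}\delta_{y'}$. Moreover, $(H'-E-i\varepsilon)^{-1}(H'-E)$ tends strongly to the identity as $\varepsilon\downarrow0$.
\end{proof}

Put $M=1+2d\max J$. All our operators have their spectra in $[-M,M]$.

\begin{lemma}\label{l2.2}
Let $\Lambda=\bbZ^d$. For all $\omega\in\Omega$, $x\ne y$, and $T\ge1$,
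\begin{equation}
\big|\big\{E\in[-M,M]\,\big|\,|f_{x,y}(E+i0)|\le e^{-T|x-y|}\big\}\big|\le C/T.
\end{equation}
\end{lemma}

\begin{proof}
One has $f_{x,y}(z)=\int d\sigma(E)\,(z-E)^{-1}$ with a real measure $\sigma$ on $[-M,M]$ of total variation at most $s\sqrt{2d}$. For $|w|<1$, and with $E=M\cos\theta$, let
\begin{equation}
g(w)=(w^{-1}-w)\,f_{x,y}\Big(\frac M2(w+w^{-1})\Big)=\frac2M\int d\sigma(E)\,\frac{1-w^2}{1-2w\cos\theta+w^2}.
\end{equation}
The kernel is the mean of the two functions $(e^{\pm i\theta}+w)/(e^{\pm i\theta}-w)$. Thus $g$ is the difference of two analytic functions with nonnegative real part whose values at $0$ are bounded by $C$. Hence $g$ lies in the Hardy space $H^{1/2}$ with norm at most $C$ \cite[Ch.~3]{Du70}. In particular, $\int_0^{2\pi}d\theta\,\log^+|g(e^{i\theta})|\le C$.

The point $w=1/2$ corresponds to $z=5M/4$. There the expansion of $(z-H')^{-1}$ in powers of $s\Delta(z-V_\omega)^{-1}$ converges and has nonnegative matrix elements. Keeping only one shortest path from $x$ to $y$ gives
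\[
g(1/2)\ge f_{x,y}(5M/4)\ge\big(s/(3M)\big)^{d|x-y|}.
\]
Now $\log|g(1/2)|$ is at most the Poisson integral of $\log|g|$, and the Poisson kernel at $1/2$ lies between $1/3$ and $3$. Therefore,
\begin{equation}
\int_0^{2\pi}d\theta\,\log^-|g(e^{i\theta})|\le C|x-y|.
\end{equation}
Since $|g(e^{i\theta})|\le2|f_{x,y}(M\cos\theta+i0)|$ for a.e.\ $\theta$, Chebyshev's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{c2}
Fix $s\in J$.\\
$(i)$ Almost surely, no eigenvector of $H_{s,\omega}$ vanishes at any site. In particular, all eigenvalues are simple.\\
$(ii)$ Let $x\ne y$, $b>0$, and $T\ge1$. The probability that $H_{s,\omega}$ has an eigenvector $\chi$ with
\begin{equation}\label{small}
\|\chi\|\le1,\qquad|\chi(y)|\ge b,\qquad|\chi(x)|\le b\,e^{-T|x-y|}
\end{equation}
is at most $C/(b^2T)$.
\end{corollary}

\begin{proof}
Let $S$ be the union of the set in Lemma \ref{l2.2} with the countable set of eigenvalues of $H'$. By Lemma \ref{l2.1}, \eqref{small} implies $\mu_y(S)\ge b^2$. So $(ii)$ follows from \eqref{SA}. Letting $T\to\infty$ and taking a countable union over $x$, $y$, and $b$ proves $(i)$.
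\end{proof}

\section{Eigenvalue curves and their slopes}\label{s3}

Let $\Phi$ be the countable set obtained by normalizing the nonzero, finitely supported, rational vectors. For $\phi\in\Phi$ put $c=\|\phi\|_\infty$ and choose a site $x_\phi$ with $|\phi(x_\phi)|=c$. Constants $C$ may now also depend on $\phi$. Define
\begin{equation}\label{G}
\cG_\phi=\big\{(s,\omega)\in J\times\Omega\,\big|\,H_{s,\omega}\text{ has an eigenvector $\psi$ with }\|\psi-\phi\|\le c^2/100\big\},
\end{equation}
and let $\cG_\phi(\omega)=\{s\,|\,(s,\omega)\in\cG_\phi\}$. Every normalized eigenvector satisfies the inequality in \eqref{G} for some $\phi\in\Phi$. Thus,
\begin{equation}\label{union}
J\setminus\cC_\omega=\bigcup_{\phi\in\Phi}\cG_\phi(\omega).
\end{equation}
We discard those $\phi$ for which $\cG_\phi$ is empty.

\begin{lemma}\label{l3.1}
The set $\cG_\phi$ is compact. There is a Borel function $E_\phi$ on $J\times\Omega$ which on $\cG_\phi$ equals the eigenvalue of any $\psi$ as in \eqref{G}, and which satisfies
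\begin{equation}\label{Lip}
\Big|E_\phi(s,\omega)-E_\phi(s',\omega')-\sum_x\phi(x)^2(\omega_x-\omega'_x)\Big|\le3d|s-s'|+\frac{c^2}{20}\|\omega-\omega'\|_\infty
\end{equation}
on all of $J\times\Omega$.
\end{lemma}

\begin{proof}
Let $\psi,\psi'$ be as in \eqref{G} for the points $(s,\omega),(s',\omega')\in\cG_\phi$, with eigenvalues $E,E'$. Then
\begin{equation}\label{Green}
(E-E')\langle\psi,\psi'\rangle=(s-s')\langle\psi,\Delta\psi'\rangle+\sum_x(\omega_x-\omega'_x)\psi(x)\psi'(x).
\end{equation}
With $\varepsilon=c^2/100$ one has $\|\psi\psi'-\phi^2\|_1\le2.01\,\varepsilon$. Hence $|\langle\psi,\psi'\rangle-1|\le2.01\,\varepsilon$ and
\[
\Big\|\frac{\psi\psi'}{\langle\psi,\psi'\rangle}-\phi^2\Big\|_1\le5\varepsilon,\qquad\frac{|\langle\psi,\Delta\psi'\rangle|}{\langle\psi,\psi'\rangle}\le3d.
\]
So the eigenvalue is a function $E(s,\omega)$ on $\cG_\phi$, and it satisfies \eqref{Lip} there. The ball in \eqref{G} is weakly compact, and the eigenvalue equation passes to pointwise limits. Therefore $\cG_\phi$ is compact and $E$ is continuous on it. Now set
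\begin{align*}
E_\phi(s,\omega)=\min_{(s',\omega')\in\cG_\phi}\Big[&E(s',\omega')+\sum_x\phi(x)^2(\omega_x-\omega'_x)\\
&+3d|s-s'|+\frac{c^2}{20}\|\omega-\omega'\|_\infty\Big].
\end{align*}
This is McShane's extension. It agrees with $E$ on $\cG_\phi$ and satisfies \eqref{Lip} by the triangle inequality. It is lower semicontinuous, being the minimum of a jointly lower semicontinuous function over a compact set.
\end{proof}

By \eqref{Lip}, $E_\phi$ increases in $\omega_{x_\phi}$ at a rate of at least $19c^2/20$. In particular,
\begin{equation}\label{dens}
\text{the image of $ds\otimes\bbP$ under $(s,\omega)\mapsto(s,E_\phi(s,\omega))$ has a bounded density.}
\end{equation}
The next lemma is the form of spectral averaging that applies to all couplings at once.

\begin{lemma}\label{l3.2}
Let $S\subseteq J$ be measurable and let $u\colon J\to\bbR$ have Lipschitz constant at most $3d$. Fix $\omega_x$ for all $x\ne x_\phi$. Then the set of $\omega_{x_\phi}\in[-1,1]$ such that $E_\phi(s,\omega)=u(s)$ for some $s\in S$ has outer measure at most $7dc^{-2}|S|$.
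\end{lemma}

\begin{proof}
Suppose the values $t,t'$ of $\omega_{x_\phi}$ give equality at $s,s'$, respectively. Then \eqref{Lip} yields $(19c^2/20)|t-t'|\le6d|s-s'|$. The set in question is thus the image of a subset of $S$ under a map with Lipschitz constant at most $7dc^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\,$(iii)$]
Given $\phi$, let $S_\phi(\omega)$ be the set of $s\in J$ for which $H_{s,\omega}$ has an eigenvector vanishing at $x_\phi$. It does not depend on $\omega_{x_\phi}$. By Corollary \ref{c2}\,$(i)$ and Fubini's theorem, it is almost surely a null set. Let $\omega^\circ$ denote $\omega$ with the coordinate at $x_\phi$ replaced by $0$.

Suppose $E$ is a multiple eigenvalue of $H_{s,\omega}$ for some $s\in J$. Then $E=E_\phi(s,\omega)$ for some $\phi\in\Phi$. Some eigenvector for $E$ vanishes at $x_\phi$, and it is also an eigenvector of $H_{s,\omega^\circ}$. Hence $s\in S_\phi(\omega)$ and $E_\phi(s,\omega)=E_{\phi'}(s,\omega^\circ)$ for some $\phi'\in\Phi$. For each pair $\phi,\phi'$, this has probability zero by Lemma \ref{l3.2}. Countably many intervals $J$ cover $(0,\infty)$.
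\end{proof}

The slope $v(s,\omega)=\partial_sE_\phi(s,\omega)$ exists for $ds\otimes\bbP$-a.e.\ $(s,\omega)$. We show next that it is not determined by the coupling and the energy.

\begin{lemma}\label{l3.3}
For every Borel function $F\colon J\times\bbR\to\bbR$ one has $v(s,\omega)\ne F(s,E_\phi(s,\omega))$ for a.e.\ $(s,\omega)\in\cG_\phi$.
\end{lemma}

\begin{proof}
For a.e.\ $(s,\omega)\in\cG_\phi$ the slope exists, $s$ is not isolated in $\cG_\phi(\omega)$, and the conclusion of Corollary \ref{c2}\,$(i)$ holds. We consider only such points. Let $s'\to s$ within $\cG_\phi(\omega)$ in \eqref{Green}, with $\omega'=\omega$. Along a subsequence, $\psi'$ converges weakly to a nonzero multiple of $\psi$, since the eigenvalue is simple. Hence,
\begin{equation}\label{FH}
v(s,\omega)=\langle\psi,\Delta\psi\rangle/\|\psi\|^2.
\end{equation}

Let $B=\Lambda_2$ and $n=\#B$. Fix $s$ and the potential outside $B$. Let $A\subseteq[-1,1]^B$ be the set of potentials in $B$ that give a point of the above kind with $v=F(s,E_\phi)$. By Fubini's theorem it suffices to prove that $A$ is Lebesgue null. The function $E_\phi$ is Lipschitz on $[-1,1]^B$, and its gradient has length at least $c^2/2$ almost everywhere. By the coarea formula it is enough to show that, for a.e.\ $E$, the set $A\cap\{E_\phi=E\}$ has zero $(n-1)$-dimensional Hausdorff measure.

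We may assume that $E$ is not an eigenvalue of the operator restricted to $\bbZ^d\setminus B$. Let $\cU$ be the space of real $\psi\in\ell^2(\bbZ^d)$ that satisfy $(H_{s,\omega}-E)\psi=0$ at all sites outside $B$. It does not depend on the potential in $B$. Restriction to $B$ is injective on $\cU$, so $\dim\cU\le n$. Consider on $\cU$ the quadratic form
\[
q(\psi)=\langle\psi,\Delta\psi\rangle-F(s,E)\|\psi\|^2.
\]
For $y\sim0$, the vectors $\delta_0\pm\delta_y$ belong to $\cU$, and $q(\delta_0\pm\delta_y)=2(\pm1-F(s,E))$. So $q\not\equiv0$, and its zero set in the unit sphere of $\cU$ has zero $(n-1)$-dimensional measure. By \eqref{FH}, the set $A\cap\{E_\phi=E\}$ is contained in the image of this zero set under the map
\[
\psi\mapsto\big(E-s(\Delta\psi)(x)/\psi(x)\big)_{x\in B},
\]
defined where $\psi$ has no zeros in $B$. This map is locally Lipschitz, and the claim follows.
\end{proof}

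\section{Crossings and gaps on the coupling axis}\label{s4}

Fix $\phi\in\Phi$. By translation invariance we may assume $x_\phi=0$. Let $\cW_m$ be the partition of $J$ into $2^m$ closed intervals of equal length, and let $W_m(s)$ be a member containing $s$. Given $W=[w_-,w_+]\subseteq J$, $T\in\bbN$, and $u\colon J\to\bbR$, we say that a potential $\xi\in\Omega$ \emph{$T$-crosses $u$ on $W$} if
\begin{gather}
|W\setminus\cG_\phi(\xi)|\le|W|/T,\label{cr1}\\
\big(E_\phi(w_-,\xi)-u(w_-)\big)\big(E_\phi(w_+,\xi)-u(w_+)\big)<0.\label{cr2}
\end{gather}
Let $p_{W,T}(u)$ be the $\bbP$-measure of the set of such $\xi$.

\begin{lemma}\label{l4.1}
There is a measurable function $\beta$ on $\cG_\phi$ such that, for a.e.\ $(s,\omega)\in\cG_\phi$ and all $T\in\bbN$,
\begin{equation}\label{beta}
\liminf_{m\to\infty}\frac{p_{W_m(s),T}(E_\phi(\cdot,\omega))}{|W_m(s)|}\ge\beta(s,\omega)>0.
\end{equation}
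\end{lemma}

\begin{proof}
Restrict $ds\otimes\bbP$ to $\cG_\phi$. By \eqref{dens}, its image under $(s,E_\phi,v)$ can be written as $g(s,E)\,ds\,dE\,\pi_{s,E}(dv)$, with $g$ bounded and with probability measures $\pi_{s,E}$ on $[-3d,3d]$. For a closed interval $Q$ with rational endpoints, let $g_Q(s,E)=g(s,E)\pi_{s,E}(Q)$. Define
\[
\beta(s,\omega)=\frac1{10}\sup_Q\,\dist(v(s,\omega),Q)\,g_Q(s,E_\phi(s,\omega)).
\]
One has $g(s,E_\phi)>0$ a.e.\ on $\cG_\phi$. If $\beta=0$ at such a point, then $\pi_{s,E_\phi}$ is the point mass at $v(s,\omega)$. Applying Lemma \ref{l3.3} with $F(s,E)$ equal to the mean of $\pi_{s,E}$, we get $\beta>0$ almost everywhere.

Let $A_{Q,T,k}$ be the set of $(s',\xi)\in\cG_\phi$ with $v(s',\xi)\in Q$ and the following property: every interval $W\subseteq J$ that contains $s'$ and has length at most $1/k$ satisfies \eqref{cr1} and
\begin{equation}\label{lin}
|E_\phi(w,\xi)-E_\phi(s',\xi)-v(s',\xi)(w-s')|\le|W|/T,\qquad w\in W.
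\end{equation}
Let $g_{Q,T,k}$ be the density of the image under $(s',E_\phi)$ of $ds'\otimes\bbP$ restricted to $A_{Q,T,k}$. By the Lebesgue density theorem and a.e.\ differentiability, $g_{Q,T,k}\uparrow g_Q$ a.e.\ as $k\to\infty$. By \eqref{dens}, for a.e.\ $(s,\omega)\in\cG_\phi$ this convergence holds at $(s,E)=(s,E_\phi(s,\omega))$, and $(s,E)$ is a Lebesgue point of all the functions $g_{Q,T,k}$.

Fix such a point and write $u=E_\phi(\cdot,\omega)$. Let $Q$ satisfy $\theta=\dist(v(s,\omega),Q)>0$. Since $p_{W,T}$ decreases in $T$, we may assume $1/T\le\theta/10$. Choose $k$ with $g_{Q,T,k}(s,E)\ge g_Q(s,E)/2$. For $W=W_m(s)$ let
\[
D=\{(s',E')\,|\,s'\text{ lies in the middle third of }W,\ |E'-u(s')|\le\theta|W|/10\}.
\]
This set has area $\theta|W|^2/15$ and lies within distance $O(|W|)$ of $(s,E)$. As $m\to\infty$, the points $(s',\xi)\in A_{Q,T,k}$ with $(s',E_\phi(s',\xi))\in D$ therefore have measure at least
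\begin{equation}\label{mass}
\big(g_Q(s,E)/2-o(1)\big)\,\theta|W|^2/15.
\end{equation}
For each of them, \eqref{lin} and the differentiability of $u$ at $s$ give
\[
\big|E_\phi(w_\pm,\xi)-u(w_\pm)-\big(v(s',\xi)-v(s,\omega)\big)(w_\pm-s')\big|\le\big(\theta/5+o(1)\big)|W|,
\]
uniformly in $(s',\xi)$. The two numbers $(v(s',\xi)-v(s,\omega))(w_\pm-s')$ have opposite signs and modulus at least $\theta|W|/3$. So $\xi$ $T$-crosses $u$ on $W$ once $m$ is large. Thus \eqref{mass} is at most $p_{W,T}(u)|W|/3$, which proves \eqref{beta}.
\end{proof}

For compact $Z\subseteq J$, let $n_Z(r)$ be the number of components of $J\setminus Z$ of length at least $r$. The following theorem is the core of the paper.

\begin{theorem}\label{t4.2}
For $\bbP$-a.e.\ $\omega$, every compact set $Z\subseteq\cG_\phi(\omega)$ with $|Z|>0$ satisfies
\begin{equation}\label{gaps}
\limsup_{r\downarrow0}\,n_Z(r)\,h_d(r)>0.
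\end{equation}
\end{theorem}

\begin{proof}
Let $\omega'$ be obtained from $\omega$ by replacing $\omega_0$ with an independent copy $\omega_0'$. Probabilities in this proof refer to the pair $(\omega,\omega_0')$. With $(\tau_y\omega')_x=\omega'_{x+y}$, put
\[
u=E_\phi(\cdot,\omega),\qquad u_y=E_\phi(\cdot,\tau_y\omega'),\qquad\cG_y=\cG_\phi(\tau_y\omega').
\]
For $s\in\cG_y$, the number $u_y(s)$ is an eigenvalue of $H_{s,\omega'}$ with an eigenvector within $c^2/100$ of $\phi(\cdot-y)$. Neither $u_y$ nor $\cG_y$ depends on $\omega_0$. Below, $y$ ranges over $\Lambda_R\setminus\{0\}$, and $N$ is the number of these sites. The first two steps are probabilistic estimates which do not involve $Z$.

\smallskip

{\it Step I. Few crossings are bad.}
Given $T\in\bbN$, let $S_y$ be the set of $s\in J$ for which $H_{s,\omega'}$ has an eigenvector satisfying \eqref{small} with $x=0$ and $b=c/4$. By Corollary \ref{c2}\,$(ii)$, $\bbE|S_y|\le C/T$. Call a pair $(y,W)$ with $W\in\cW_m$ \emph{bad} if $|W\setminus\cG_y|\le|W|/T$ and $u(s)=u_y(s)$ for some
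\[
s\in(W\setminus\cG_y)\cup(W\cap S_y).
\]
Condition on $\omega'$ and apply Lemma \ref{l3.2}. The probability that $(y,W)$ is bad is then at most $C(|W|/T+\bbE|W\cap S_y|)$. So the number $B_{R,m,T}$ of bad pairs satisfies
\begin{equation}\label{bad}
\bbE\,B_{R,m,T}\le CN/T,
\end{equation}
with $C$ independent of $R$, $m$, and $T$.

\smallskip

{\it Step II. Crossings do not cluster.}
Divide $J$ into $N$ closed intervals $J_1,\dots,J_N$ of equal length. Let $\nu_k$ be the number of $y$ such that $u-u_y$ has a zero in $J_k$. We claim that
\begin{equation}\label{L2}
\bbE\,\nu_k^2\le C,\qquad1\le k\le N.
\end{equation}
Fix a point $a\in J_k$. If $y$ is counted by $\nu_k$, then $|u_y(a)-u(a)|\le6d|J|/N$. Averaging over $\omega_0$ shows that this has probability at most $C/N$.

Choose $L$ with $\supp\phi\subseteq\Lambda_L$, and let $|y|,|y'|,|y-y'|>L$. With all other variables fixed, consider the map
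\[
(\omega_y,\omega_{y'})\mapsto\big(u_y(a)-u(a),\,u_{y'}(a)-u(a)\big).
\]
By \eqref{Lip}, it differs from $c^2$ times the identity by a map with Lipschitz constant at most $c^2/10$ in the maximum norm. The preimage of a square of side $12d|J|/N$ therefore has diameter at most $C/N$. So $y$ and $y'$ are both counted with probability at most $C/N^2$. There are only $O(N)$ other pairs $(y,y')$, and \eqref{L2} follows.

\smallskip

{\it Step III. The set of full measure.}
Define
\[
Y_{m,T}=\liminf_{R\to\infty}\frac1N\Big(T\,B_{R,m,T}+\sum_{k=1}^N\nu_k^2\Big),\qquad Y=\liminf_{T\to\infty}\,\liminf_{m\to\infty}\,Y_{m,T}.
\]
By \eqref{bad}, \eqref{L2}, and Fatou's lemma, $Y<\infty$ almost surely.

Next, apply the ergodic theorem to the countably many events defined by \eqref{cr1} together with a pair of strict inequalities between $E_\phi(w_\pm,\xi)$ and rational numbers. Each of the two sign patterns in \eqref{cr2} is an increasing union of such events, whatever the values $u(w_\pm)$ are. Hence, almost surely,
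\begin{equation}\label{erg}
\liminf_{R\to\infty}\frac1N\,\#\{y\,|\,\tau_y\omega'\text{ $T$-crosses $u$ on }W\}\ge p_{W,T}(u)
\end{equation}
for all $m$, $T$, and $W\in\cW_m$.

We now fix $(\omega,\omega_0')$ with $Y<\infty$ and $\omega_0\ne\omega_0'$, such that \eqref{erg} holds and \eqref{beta} holds for a.e.\ $s\in\cG_\phi(\omega)$. Almost every $\omega$ admits such an $\omega_0'$.

\smallskip

{\it Step IV. Counting gaps.}
Suppose that $Z\subseteq\cG_\phi(\omega)$ is compact, $|Z|>0$, and $n_Z(r)h_d(r)\to0$. Put $\beta_Z=\int_Zds\,\beta(s,\omega)>0$. Let $Z_m$ be the union of the intervals of $\cW_m$ that meet $Z$. Then $|Z_m\setminus Z|\to0$ by compactness. By \eqref{beta} and Fatou's lemma,
\[
\liminf_{m\to\infty}\sum_{W\in\cW_m,\ W\cap Z\ne\emptyset}p_{W,T}(u)\ge\beta_Z\qquad\text{for every }T.
\]
Fix $A>Y$. Choose $T$ with $A/T<\beta_Z/4$ and $\liminf_mY_{m,T}<A$. Then choose $m$ such that $Y_{m,T}<A$, the last sum exceeds $3\beta_Z/4$, and
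\begin{equation}\label{choice}
2\big(A\,|Z_m\setminus Z|/|J|\big)^{1/2}<\beta_Z/4.
\end{equation}
Along a sequence $R\to\infty$ one has $B_{R,m,T}\le\beta_ZN/4$ and $\sum_k\nu_k^2\le AN$. By \eqref{erg}, for large $R$ in this sequence there are at least $\beta_ZN/2$ pairs $(y,W)$ which are not bad, for which $W$ meets $Z$, and for which $\tau_y\omega'$ $T$-crosses $u$ on $W$. Call these pairs \emph{good}.

For each good pair choose $s_*\in W$ with $u_y(s_*)=u(s_*)$. Since the pair is not bad, $s_*\in\cG_y\setminus S_y$. So $H_{s_*,\omega'}\chi=u(s_*)\chi$ for some $\chi$ within $c^2/100$ of $\phi(\cdot-y)$. The vector $\chi/2$ satisfies the first two conditions in \eqref{small}, hence it violates the third:
\[
|\chi(0)|>(c/2)\,e^{-TR}.
\]
Let $s\in Z$, and let $\psi$ be as in \eqref{G}. Then $H_{s,\omega}\psi=u(s)\psi$ and $|\psi(0)|\ge c/2$. As in \eqref{Green},
\[
(\omega_0-\omega_0')\,\psi(0)\chi(0)=\big(u(s)-u(s_*)\big)\langle\psi,\chi\rangle-(s-s_*)\langle\psi,\Delta\chi\rangle.
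\]
The right-hand side has modulus at most $6d|s-s_*|$. Consequently,
\begin{equation}
\dist(s_*,Z)\ge r_R:=\frac{c^2}{24d}\,|\omega_0-\omega_0'|\,e^{-TR}.
\end{equation}

Thus every $s_*$ lies in $Z_m$ and in a component of $J\setminus Z$ of length at least $r_R$. By assumption there are only $o(R^d)=o(N)$ such components. Their intersections with $Z_m$ form $o(N)$ intervals of total length at most $|Z_m\setminus Z|$. These meet at most $N|Z_m\setminus Z|/|J|+o(N)$ of the intervals $J_k$. For large $R$, each $J_k$ meets at most two members of $\cW_m$, so it contains the points $s_*$ of at most $2\nu_k$ good pairs. The Cauchy--Schwarz inequality now gives
\[
\beta_ZN/2\le2\,(AN)^{1/2}\big(N|Z_m\setminus Z|/|J|+o(N)\big)^{1/2}.
\]
This contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\,$(i)$ and $(ii)$]
Fix $\omega$ such that Theorem \ref{t4.2} holds for all $\phi\in\Phi$ and all $J$ with rational endpoints. By \eqref{union} and Lemma \ref{l3.1}, $\cC_\omega$ is a $G_\delta$. Its density will follow from $(ii)$.

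Suppose $\cH_d(\cC_\omega\cap J)<\infty$ for such a $J$. The function $r/h_d(r)$ is increasing on $(0,e^{-d})$ and tends to $0$ as $r\downarrow0$. So $\cC_\omega\cap J$ can be covered by open intervals $U_i$ of length less than $e^{-d}$ with
\[
\sum_ih_d(|U_i|)<\infty,\qquad\sum_i|U_i|<|J|.
\]
Let $Z_0$ be the support of Lebesgue measure restricted to the compact set $J\setminus\bigcup_iU_i$. It is nonempty, and by \eqref{union} it is covered by the closed sets $\cG_\phi(\omega)$. By Baire's theorem, one of them contains a nonempty relatively open subset of $Z_0$. Hence there is a closed interval $J'\subseteq J$ such that $Z=Z_0\cap J'$ has positive measure and lies in $\cG_\phi(\omega)$.

Each $U_i$ meets at most one component $O$ of $J'\setminus Z$. Each $O$ is covered, up to a null set, by the $U_i$ that meet it. If $|O|<e^{-d}$, the monotonicity of $h_d(r)$ and of $r/h_d(r)$ gives
\[
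h_d(|O|)\le\sum_{U_i\cap O\ne\emptyset}h_d(|U_i|).
\]
So the numbers $h_d(|O|)$ are summable over these components. By dominated convergence, $\sum_O\min\{h_d(|O|),h_d(r)\}\to0$ as $r\downarrow0$. All but finitely many components of $J\setminus Z$ occur in this sum. Therefore $n_Z(r)h_d(r)\to0$, contrary to \eqref{gaps}.
\end{proof}

\section{Localization and Hausdorff measures}\label{s5}

We now assume Hypothesis \ref{h2}. It suffices to prove Theorem \ref{t2} with $I$ replaced by an arbitrary compact subinterval $I'$. Constants may depend on $I'$ and on those in \eqref{AM}. We use three standard facts.

For finite $\Lambda$ and an interval $S$, the estimates of Wegner \cite{We81} and Minami \cite{Mi96} state that
\begin{equation}\label{WM}
\bbP\big(H^\Lambda_{s,\omega}\text{ has at least $j$ eigenvalues in }S\big)\le\big(\pi\|\rho\|_\infty\,\#\Lambda\,|S|\big)^j,\qquad j=1,2,
\end{equation}
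where multiplicities are counted. Moreover, for every $s$ and $\omega$, the spectral measure of $H_{s,\omega}$ is carried by the set of $E$ for which $H_{s,\omega}\psi=E\psi$ has a nonzero pointwise solution with
\begin{equation}\label{poly}
|\psi(y)|\le(1+|y|)^d,\qquad y\in\bbZ^d
\end{equation}
(see \cite[Sect.~7]{Ki08}; any exponent greater than $d/2$ will do).

Put $K=\lceil30/\gamma\rceil$ and $\eta_r=e^{-\gamma r/4}$ for $r\in\bbN$. Let $A_r(x,\eta)$ be the set of $(s,E)\in J\times I'$ for which there is a vector $\chi\in\ell^2(\Lambda)$, $\Lambda=\Lambda_{5Kr}(x)$, with
\begin{equation}\label{quasi}
\|\chi\|=1,\qquad|\chi(x)|\ge r^{-5d},\qquad\|(H^\Lambda_{s,\omega}-E)\chi\|\le\eta.
\end{equation}
This set depends only on the potential in $\Lambda_{5Kr}(x)$.

\begin{lemma}\label{l5.1}
Almost surely there is an $r_0$ with the following property. Let $(s,E)\in J\times I'$, and let $\psi$ be a solution satisfying \eqref{poly}. If $r\ge r_0$, $|x|\le r^2/2$, and $|\psi(x)|\ge r^{-2d}$, then $(s,E)\in A_r(x,\eta_r)$.
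\end{lemma}

\begin{proof}
Call a box $\Lambda=\Lambda_r(y)$ \emph{regular} at $(s,E)$ if $E\notin\spec(H^\Lambda_{s,\omega})$ and
\[
\sum_{|y'-y|=r}|G^\Lambda(y,y';E)|\le e^{-\gamma r/2}.
\]
Call it \emph{very regular} if this sum is at most $e^{-\gamma r}$ and $\|(H^\Lambda_{s,\omega}-E)^{-1}\|\le e^r$. For large $r$ and fixed $(s,E)$, \eqref{AM} and \eqref{WM} show that a box fails to be very regular with probability at most $e^{-\gamma r/3}$. By the resolvent identity, a very regular box remains regular when $s$ and $E$ are changed by at most $e^{-4r}$.

Take an $e^{-4r}$-net in $J\times I'$ with at most $Ce^{8r}$ points. Consider the event that, at some point of the net, $K$ disjoint boxes centered in $\Lambda_{r^2}$ fail to be very regular. By independence, its probability is at most
\[
Ce^{8r}\big((2r^2+1)^de^{-\gamma r/3}\big)^K,
\]
which is summable in $r$. So almost surely, for all large $r$ and all $(s,E)\in J\times I'$, there are no $K$ disjoint irregular boxes centered in $\Lambda_{r^2}$.

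Now consider the $K$ shells $\{y\,|\,5jr\le|y-x|\le5jr+1\}$, $1\le j\le K$. They lie in $\Lambda_{r^2}$ for large $r$, and boxes centered in different shells are disjoint. Hence, for some $j$, all boxes centered in the $j$th shell are regular. Green's formula and \eqref{poly} give $|\psi|\le Cr^{2d}e^{-\gamma r/2}$ on that shell. Let $\widetilde\psi$ be $\psi$ multiplied by the characteristic function of $\Lambda_{5jr}(x)$. For large $r$,
\[
\|(H_{s,\omega}-E)\widetilde\psi\|\le e^{-\gamma r/3},\qquad r^{-2d}\le|\widetilde\psi(x)|\le\|\widetilde\psi\|\le r^{3d}.
\]
Thus $\chi=\widetilde\psi/\|\widetilde\psi\|$ satisfies \eqref{quasi} with $\eta=\eta_r$.
\end{proof}

The next lemma replaces the volume factor in Wegner's estimate by a power of $\log r$. This is what produces the sharp exponent.

\begin{lemma}\label{l5.2}
For large $r$, all $x\in\bbZ^d$, and all $(s,E)\in J\times I'$,
\begin{equation}
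\bbP\big((s,E)\in A_r(x,(2d+2)\eta_r)\big)\le C\eta_r(\log r)^d.
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=(2d+2)\eta_r$, $\theta=r^{-5d}$, and $\Lambda=\Lambda_{5Kr}(x)$. By \eqref{WM}, outside an event of probability at most $Cr^{2d}\eta^2\theta^{-2}\le\eta_r$, the operator $H^\Lambda_{s,\omega}$ has at most one eigenvalue within $2\eta/\theta$ of $E$. Assume this, and let $\chi$ satisfy \eqref{quasi}. Then this eigenvalue exists and lies in $S_x=[E-\eta,E+\eta]$. Let $\chi_1$ be its normalized eigenvector. The part of $\chi$ orthogonal to $\chi_1$ has norm at most $\theta/2$, so $|\chi_1(x)|\ge\theta/2$.

For $y\in\Lambda\setminus\{x\}$, let $S_y$ consist of those $E'\in S_x$ which are eigenvalues of $H^{\Lambda\setminus\{y\}}_{s,\omega}$ or satisfy $|f_{x,y}(E')|\ge\theta/2$. By Lemma \ref{l2.1}, $\chi_1(y)^2\le\mu_y(S_y)$ for all $y\in\Lambda$. Hence $\sum_y\mu_y(S_y)\ge1$. For large $r$ one has $S_x\subset I$, so \eqref{SA}, \eqref{f}, and \eqref{AM} give
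\[
\sum_{y\in\Lambda}\bbE\,\mu_y(S_y)\le C\eta\sum_{y\in\bbZ^d}\min\big\{1,\theta^{-1/2}e^{-\gamma|x-y|}\big\}\le C\eta_r(\log r)^d.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $x_0\in\bbZ^d$. For large $|x|$ put $r=r(x)=\lfloor|x|/(20K)\rfloor$. Then $|x_0|,|x|\le r^2/2$, and the boxes $\Lambda_{5Kr}(x_0)$ and $\Lambda_{5Kr}(x)$ are disjoint.

Divide $J\times I'$ into at most $C\eta_r^{-2}$ closed rectangles with sides at most $\eta_r$. Let $N_x$ be the number of rectangles that meet $A_r(x_0,\eta_r)\cap A_r(x,\eta_r)$. The center of such a rectangle lies in both $A_r(x_0,(2d+2)\eta_r)$ and $A_r(x,(2d+2)\eta_r)$. By independence and Lemma \ref{l5.2}, $\bbE N_x\le C(\log|x|)^{2d}$. Summing over large $|x|$, we obtain
\begin{equation}\label{sum}
\bbE\sum_xN_x\,h_a(2\eta_{r(x)})\le C_a\sum_x(\log|x|)^{2d}\,|x|^{-a}<\infty,\qquad a>d.
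\end{equation}
Let $X(x_0)$ be the set of $s$ that lie in the projection of one of these rectangles for infinitely many $x$. The tails of the series in \eqref{sum} show that, almost surely, $\cH_a(X(x_0))=0$ for all $x_0$ and all $a>d$.

Fix $\omega$ for which this and Lemma \ref{l5.1} hold, and let $s\in J\setminus\bigcup_{x_0}X(x_0)$. Let $\psi$ be a solution for some $E\in I'$ that satisfies \eqref{poly}, with $\psi(x_0)\ne0$. If $\psi\notin\ell^2(\bbZ^d)$, then $|\psi(x)|\ge|x|^{-d}\ge r(x)^{-2d}$ for infinitely many $x$. Applying Lemma \ref{l5.1} at these $x$ and at $x_0$ gives $s\in X(x_0)$, a contradiction. So the spectral measure on $I'$ is carried by eigenvalues. This proves $(i)$.

Finally, let $s\in J$ be arbitrary. By Lemma \ref{l5.1}, the spectral measure on $I'$ is carried by
\[
\bigcup_{x_0\in\bbZ^d}\ \bigcup_{n\in\bbN}\ \bigcap_{r\ge n}\Big\{E\,\Big|\,\dist\Big(E,\spec\big(H^{\Lambda_{5Kr}(x_0)}_{s,\omega}\big)\Big)\le\eta_r\Big\}.
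\]
The set in braces is covered by $Cr^d$ intervals of length $2e^{-\gamma r/4}$. Each intersection therefore has Hausdorff dimension zero, which proves $(ii)$.
\end{proof}

Three questions are not settled here. Our proofs use the bounded density $\rho$ throughout, so they say nothing about Bernoulli potentials. The upper bound requires \eqref{AM}, and we have not derived it from pure point spectrum alone. Finally, we have not identified the threshold among gauges finer than the powers $h_a$; the heuristic in Section \ref{s1} suggests that it is given by the convergence of $\sum_RR^{d-1}h(e^{-R})$.

\end{document}
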